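\documentclass[11pt]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\grad}{grad}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bv}{\mathbf{v}}

\title{A Wave--Transport Sector in Force-Free Electrodynamics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study force-free fields annihilated by a spacelike conformal Killing vector. Their equations reduce to a wave system in three spacetime variables coupled to a transported scalar. The semilinear wave sector of Sanchez Sanchez is a special case with a second symmetry. Our main result is that, for smooth data of any size on the plane or on a closed surface, no singularity forms while the field remains uniformly magnetically dominated. Applied to the Hopf fibration, the reduction gives global smooth solutions of finite total energy in Minkowski spacetime. Some of them are magnetically dominated on the whole initial slice and later change type. We also give a necessary and sufficient condition for the field sheets to be minimal.
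\end{abstract}

\section{Introduction}

When a plasma carries negligible energy and momentum, the electromagnetic field obeys a closed nonlinear system, known as force-free electrodynamics (FFE). For a two-form $F$ on a four-dimensional spacetime $(\mathcal M,g)$, it reads
\begin{equation}\label{ffe}
dF=0,\qquad *d{*F}=J^\flat,\qquad i_JF=0,
\end{equation}
where $J$ is the current vector. The field is magnetically dominated, null or electrically dominated according to the sign of $\Delta=|B|^2-|E|^2$.

The covariant theory is developed by Uchida \cite{Uchida} and by Gralla and Jacobson \cite{GJ}. Hyperbolicity for $\Delta>0$ is studied in \cite{Komissarov,PM,CR}. The resulting local theory leaves two ways for a smooth solution to end: magnetic dominance may be lost, or the field or its gradient may blow up. The first does happen, as exact solutions of Adhikari show \cite{Adhikari}, and Mizuno has proposed a theory that takes over afterwards \cite{Mizuno}. We are concerned with excluding the second.

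With two commuting symmetries, FFE admits scalar reductions of Grad--Shafranov type \cite{Uchida,GJ}, recently put in a general form by Shen \cite{Shen}. Sanchez Sanchez \cite[Theorem~1]{SS} showed that in Minkowski spacetime the ansatz
\begin{equation}\label{planar}
F=d\Psi\wedge dy+h(\Psi)\,dt\wedge dx,\qquad \Psi=\Psi(t,x),
\end{equation}
leads to $\Psi_{tt}-\Psi_{xx}+h(\Psi)h'(\Psi)=0$ wherever $d\Psi\ne0$. This equation is semilinear, so it forms no shocks. It is used in \cite{SS} to construct type-changing fields with finite energy per unit transverse area, and to show that magnetically dominated traveling waves have minimal field sheets.

The fields \eqref{planar} satisfy $i_{\partial_z}F=0$. In this article we keep only that property, and we allow any spacelike conformal Killing vector $\xi$ in place of $\partial_z$. The initial data then consist of three free functions of two variables.

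\subsection{Main results}

The force-free fields with $i_\xi F=0$ correspond to vector fields $K$ on the three-dimensional orbit space $(Q,q)$. Where $K\neq0$, the equations become
\[
\dv K=0,\qquad dK^\flat=\lambda\,i_K\vol_q,\qquad K(\lambda)=0
\]
for a scalar $\lambda$ (Theorem~\ref{thm:red}). The ansatz \eqref{planar} has $\lambda=h'(\Psi)$. This reduction is an elementary Kaluza--Klein computation. Its output is three-dimensional FFE, considered for instance in \cite[Appendix~A]{JR}.

The reduced system is quasilinear, because the unknown $K$ transports $\lambda$. Our main result, Theorem~\ref{thm:main}, is that it still forms no shocks. Let $Q$ be the product of a time axis with the Euclidean plane or with any closed oriented surface. If a smooth magnetically dominated solution has a finite maximal time $T_*$, then
\[
\inf_{0\le t<T_*}\ \inf_{\text{space}}\ \frac{|B|^2-|E|^2}{1+|B|^2}=0 .
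\]
No smallness is assumed, and no upper bound on the field or its derivatives. In Minkowski spacetime this covers all smooth magnetically dominated data that depend on $(x,y)$, have $B$ along the $z$-axis and $E$ orthogonal to it, and approach a uniform magnetic field in the Sobolev sense.

For $\Delta>0$ the reduced equations are also those of a two-dimensional stiff relativistic fluid with vorticity. The closest earlier work we know is that of Zhang \cite{Zhang}, who wrote this fluid as a wave--transport system on flat spacetime and proved local well-posedness at low regularity. To our knowledge, a large-data continuation criterion involving no derivatives is new in both settings.

We draw two further consequences from the reduction. First, for every smooth $h$ there is a counterpart of \eqref{planar} whose solutions are global and have finite \emph{total} energy in Minkowski spacetime (Theorem~\ref{thm:hopf}). An explicit family changes type starting from data that are magnetically dominated everywhere (Proposition~\ref{prop:type}). Second, we characterize minimal field sheets and obtain a converse to the minimality theorem of \cite{SS} (Theorem~\ref{thm:min}).

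Section~2 contains the reduction and Section~3 the main theorem. Finite-energy solutions are constructed in Section~4 and foliations are treated in Section~5. Section~6 discusses the fluid interpretation and the limits of the results.

\section{A three-dimensional reduction of the force-free equations}

Let $\xi$ be a spacelike conformal Killing field on an oriented spacetime $(\mathcal M,g)$. Assume that its integral curves are the fibers of a surjective submersion $\pi:\mathcal M\to Q$, as is always true locally. Then $\xi$ is a unit Killing field of $\hat g=g/g(\xi,\xi)$. With $\theta=\hat g(\xi,\cdot)$ we have
\[
\hat g=\pi^*q+\theta\otimes\theta,\qquad d\theta=\pi^*\beta,\qquad \vol_{\hat g}=\pi^*\vol_q\wedge\theta
\]
for a Lorentzian metric $q$ and a two-form $\beta$ on $Q$. We omit $\pi^*$ from now on and identify vector fields on $Q$ with their lifts orthogonal to $\xi$.

\begin{theorem}\label{thm:red}
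The solutions of \eqref{ffe} with $i_\xi F=0$ are exactly the forms $F=i_K\vol_q$, where $K$ is a vector field on $Q$ with
\begin{equation}\label{red}
\dv K=0,\qquad i_K\,dK^\flat=0 .
\end{equation}
Where $K\ne0$, there is a unique function $\lambda$ such that
\begin{equation}\label{beltrami}
dK^\flat=\lambda\,i_K\vol_q,\qquad K(\lambda)=0 .
\end{equation}
There the current for $\hat g$ is $\pm(\lambda K+\kappa\xi)$, where $K^\flat\wedge\beta=\kappa\,\vol_q$.
\end{theorem}

\begin{proof}
The Hodge star on two-forms is conformally invariant. Replacing $g$ by $\hat g$ therefore only rescales $J$, and we may work with $\hat g$.

If $dF=0$ and $i_\xi F=0$, then $\mathcal L_\xi F=0$, so $F$ is the pullback of a two-form $i_K\vol_q$ on $Q$. Such a form is closed if and only if $\dv K=0$.

Define $Y$ by $dK^\flat=i_Y\vol_q$. Since $*F=\pm K^\flat\wedge\theta$,
\[
\pm\,d{*F}=dK^\flat\wedge\theta-K^\flat\wedge\beta=i_{Y+\kappa\xi}\vol_{\hat g}.
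\]
Hence $J=\pm(Y+\kappa\xi)$ and
\[
i_JF=\pm\, i_Yi_K\vol_q=\mp\, i_K\,dK^\flat .
\]
This proves \eqref{red}. Where $K\ne0$, the last expression vanishes if and only if $Y=\lambda K$. Finally, $d\,dK^\flat=0$ gives $0=\dv(\lambda K)=K(\lambda)$.
\end{proof}

\subsection{Electromagnetic fields}

Let $Q=\R\times\Sigma$ and $q=-dt^2+\gamma$, where $(\Sigma,\gamma)$ is an oriented Riemannian surface. Through Section~4, the operators $\nabla$, $\dv$ and $\curl$ refer to $\Sigma$, and $\perp$ is rotation by a positive right angle. Write $K=b\,\partial_t+p$ with $p$ tangent to $\Sigma$. Then
\[
F=b\,\vol_\gamma-dt\wedge(p^\perp)^\flat,\qquad
dK^\flat=(\curl p)\,\vol_\gamma+dt\wedge(p_t+\nabla b)^\flat .
\]
Measured with $\hat g$, we have $|B|=|b|$, $|E|=|p|$ and $\Delta=b^2-|p|^2=-q(K,K)$. The equations become
\begin{equation}\label{sys}
b_t+\dv p=0,\qquad p_t+\nabla b=-\lambda p^\perp,\qquad \curl p=\lambda b .
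\end{equation}
Any smooth solution $(b,p,\lambda)$ of \eqref{sys} gives a force-free field, whether or not $K$ has zeros. Where $b\ne0$, the drift velocity is $v=p/b$, and
\begin{equation}\label{transport}
D\lambda=0,\qquad D:=\partial_t+v\cdot\nabla .
\end{equation}
Up to sign, $\rho:=\lambda b$ is the charge density. It satisfies $\rho_t+\dv(\rho v)=0$.

\begin{remark}
For \eqref{planar} we have $\xi=\partial_z$, $b=\Psi_x$ and $p=(-\Psi_t,h(\Psi))$, so $K$ is the kernel vector of \cite{SS}. With $\lambda=h'(\Psi)$, the only part of \eqref{sys} that is not an identity is $\Psi_{tt}-\Psi_{xx}+hh'=0$.
\end{remark}

\begin{remark}\label{rem:linear}
For constant $\lambda=m$ the system \eqref{sys} is linear, and $b_{tt}-\dv\nabla b+m^2b=0$. This extends the Klein--Gordon class of \cite{SS}, with its superposition principle, to three variables. For $m=0$, every solution of $\phi_{tt}=\dv\nabla\phi$ gives a solution $(b,p)=(\phi_t,-\nabla\phi)$.
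\end{remark}

\section{Regularity in the magnetically dominated regime}

In this section $\Sigma$ is the Euclidean plane or a closed oriented surface. We call $(b,p)$ \emph{smooth} if $(b-1,p)$ lies in every Sobolev space $H^s(\Sigma)$, with smooth dependence on $t$. We write $\|\cdot\|_r$ for the $L^r(\Sigma)$ norm.

Given smooth data with $b_0>0$, put $\lambda_0=\curl p_0/b_0$. The first two equations of \eqref{sys}, together with \eqref{transport}, form a symmetric hyperbolic system for $V=(b-1,p,\lambda)$ in the region $b>0$. It preserves the third equation, because
\[
\partial_t(\curl p-\lambda b)=-\dv(\lambda p)-\partial_t(\lambda b)=0 .
\]
The standard theory \cite[Chapter~2]{Majda}, \cite[Chapter~16]{Taylor} gives a unique local smooth solution. A solution on a finite interval $[0,T)$ extends smoothly past $T$ if
\begin{equation}\label{standard}
\inf b>0,\qquad \sup|V|<\infty,\qquad \int_0^T\|\nabla V\|_\infty\,dt<\infty .
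\end{equation}

\begin{theorem}\label{thm:main}
Let $(b_0,p_0)$ be smooth with $b_0>|p_0|$. Let $[0,T_*)$ be the maximal interval on which the solution is smooth and magnetically dominated. Then either $T_*=\infty$, or
\begin{equation}\label{loss}
\inf_{[0,T_*)\times\Sigma}\frac{b^2-|p|^2}{1+b^2}=0 .
\end{equation}
In the second case, $\inf\Delta=0$ or $\sup|v|=1$.
\end{theorem}

The last sentence holds because $(1+b^2)/\Delta=\Delta^{-1}+(1-|v|^2)^{-1}$. For the rest of the section we suppose, for a contradiction, that $T_*<\infty$ and that the infimum in \eqref{loss} is $\delta>0$. Then
\begin{equation}\label{hyp}
b\ge\sqrt\delta,\qquad |v|^2\le1-\delta .
\end{equation}
Constants in $\lesssim$ may depend on $\Sigma$, $\delta$, $T_*$ and the data, but not on $t<T_*$. Our aim is \eqref{standard}.

Transport bounds $\lambda$, but none of its derivatives. We therefore split the field into the Coulomb field of the moving charges and a radiation field. The radiation field turns out to be smoother, because the charges move more slowly than light. This mechanism was used for the Vlasov--Maxwell system by Glassey and Strauss \cite{GS} and by Bouchut, Golse and Pallard \cite{BGP}. There the acceleration of a charge is bounded by the field. Here it is a derivative of the field, and we need two normal-form corrections, in the spirit of \cite{Shatah}, together with a commutator estimate. The last step follows Beale, Kato and Majda \cite{BKM}.

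\subsection{Analytic preliminaries}

An \emph{operator of order $k$} is a scalar pseudodifferential operator with symbol in $S^k_{1,0}$. On the plane we use only Fourier multipliers. The operator $\Lambda=(1-\dv\nabla)^{1/2}$ has order one, and $e^{it\Lambda}$ is unitary on each $H^s$. Let $W^{s,r}=\Lambda^{-s}L^r$.

We use three standard facts.
\begin{enumerate}
\item An operator of order $k$ maps $W^{s+k,r}$ to $W^{s,r}$ for $1<r<\infty$ \cite[Chapter~13]{Taylor}. The commutator of operators of orders $k$ and $l$ has order $k+l-1$.
\item If $P$ has order zero, then
\begin{equation}\label{log}
\|Pf\|_\infty\le C_P\,(1+\|f\|_\infty)\log(2+\|f\|_{C^{1/2}}).
\end{equation}
Indeed, $P$ is bounded on Zygmund spaces \cite[Chapter~13]{Taylor}, so the $j$th dyadic piece of $Pf$ is at most a constant times $\min(\|f\|_\infty,2^{-j/2}\|f\|_{C^{1/2}})$.
\item For finite $T$, the Strichartz estimate \cite{Strichartz,MSS} states that
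\begin{equation}\label{str}
\|e^{it\Lambda}f\|_{L^6([0,T]\times\Sigma)}\le C_T\|f\|_{H^{1/2}} .
\end{equation}
\end{enumerate}
In the first two facts, and in the next lemma, the constants are bounded by a continuous seminorm of the operator. The lemma is a form of Calder\'on's commutator estimate \cite{Calderon}.

\begin{lemma}\label{lem:comm}
If $P$ has order one, then $\|[P,\phi]f\|_2\le C_P\|\phi\|_{W^{1,4}}\|f\|_4$.
\end{lemma}

\begin{proof}
First let $P$ be a multiplier on $\R^2$ with symbol $\sigma$. Write $\sigma(\eta)=\sigma(0)+\sum_j\eta_j\sigma_j(\eta)$ with $\sigma_j$ of order zero. Let $\psi(\zeta,\eta)$ be homogeneous of degree zero and smooth away from the origin, equal to $1$ for $|\zeta|\le|\eta|/4$ and to $0$ for $|\zeta|\ge|\eta|/2$. The commutator has bilinear symbol $\sigma(\zeta+\eta)-\sigma(\eta)=\sum_l\zeta_l\,c_l(\zeta,\eta)$, where
\[
c_l=\psi\int_0^1\partial_l\sigma(\eta+s\zeta)\,ds
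+\frac{(1-\psi)\zeta_l}{|\zeta|^2}\sum_j\bigl((\zeta_j+\eta_j)\sigma_j(\zeta+\eta)-\eta_j\sigma_j(\eta)\bigr).
\]
The factors $\sigma_j(\zeta+\eta)$ and $\sigma_j(\eta)$ act boundedly on the output and on $f$, respectively. The remaining symbols have derivatives of order $k$ bounded by $C_k(|\zeta|+|\eta|)^{-k}$. By the Coifman--Meyer theorem \cite{CM}, such symbols define bounded maps $L^4\times L^4\to L^2$. Apply this to the pairs $(\partial_l\phi,f)$.

On a closed surface, localize to charts, modulo a smoothing operator, and expand each symbol in a Fourier series in the space variable. This gives a rapidly convergent sum of multipliers composed with multiplications by smooth functions. The multiplications commute with $\phi$, so the first case applies.
\end{proof}

\subsection{Operators that depend on the drift velocity}

Fix smooth vector fields $X_1,\dots,X_N$ such that $Y=\sum_j\gamma(Y,X_j)X_j$ for every tangent vector $Y$. On the plane take $\partial_x,\partial_y$. On a closed surface multiply local orthonormal frames by cutoffs whose squares sum to one. Put
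\[
p_j=\gamma(p,X_j),\qquad v_j=p_j/b,\qquad \bv=(v_1,\dots,v_N),\qquad a=D\bv .
\]
For $w\in\R^N$ let $X_w=\sum_jw_jX_j$ and $Z_wf=\dv(fX_w)$. Then $|\bv|=|v|$ and $|X_w|\le|w|$.

A \emph{family of order $k$} is a smooth map $w\mapsto A(w)$ from the open unit ball of $\R^N$ to the operators of order $k$. We define $A[f]$ by evaluating $w$ at the velocity of the source point. That is, for test functions $\varphi$,
\begin{equation}\label{def}
\int_\Sigma A[f]\,\varphi=\int_\Sigma f(y)\,\bigl(A(w)^{\mathsf T}\varphi\bigr)(y)\Big|_{w=\bv(t,y)}\,dy ,
\end{equation}
where ${\mathsf T}$ denotes the transpose. Clearly $A[v_jf]=(w_jA)[f]$. If $P$ is independent of $w$, then $P[f]=Pf$ and $P(A[f])=(PA)[f]$.

Multiply $A$ by a cutoff that is compactly supported in the unit ball and equals one for $|w|^2\le1-\delta$. Expand the product in a Fourier series on $[-\pi,\pi]^N$. By \eqref{hyp},
\begin{equation}\label{series}
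A[f]=\sum_{n\in\mathbb Z^N}A_n\bigl(e^{in\cdot\bv}f\bigr),
\end{equation}
where every seminorm of $A_n$ decays faster than any power of $|n|$. Hence, for a family of order $-k$,
\begin{equation}\label{bound}
\|A[f]\|_{W^{k,r}}\lesssim\|f\|_r,\qquad 1<r<\infty .
\end{equation}
No derivative of $\bv$ enters this bound.

Charge conservation gives $\frac{d}{dt}\int\rho\,\Phi=\int\rho\,D\Phi$ for any smooth $\Phi$. Apply this in \eqref{def} and use $Z_w^{\mathsf T}=-X_w$. We obtain
\begin{equation}\label{dt}
\partial_tA[f\rho]=A[(Df)\rho]+\sum_j(\partial_{w_j}A)[a_jf\rho]-(AZ_w)[f\rho].
\end{equation}

We write $O_k[f_1,f_2,\dots]$ for any finite sum of terms $A[f]$, where $A$ is a time-independent family of order $-k$ and $f$ is a component of one of the $f_i$. Let $L=\partial_t-i\Lambda$.

\begin{lemma}\label{lem:nf}
For every family $A$ of order $-k$ there is a family $S$ of order $-k-1$ such that
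\[
L\,S[f\rho]=A[f\rho]+O_{k+1}\bigl[f\rho,\ af\rho,\ (Df)\rho\bigr].
\]
\end{lemma}

\begin{proof}
The operator $Z_w+i\Lambda$ has principal symbol $i(\zeta(X_w)+|\zeta|)$, whose modulus is at least $(1-|w|)|\zeta|$. It is therefore elliptic. Choose a family $G$ of order $-1$ such that $G(Z_w+i\Lambda)-1$ has order $-1$, and set $S=-AG$. Then
\[
-SZ_w-i\Lambda S=AG(Z_w+i\Lambda)+i[\Lambda,AG],
\]
which differs from $A$ by a family of order $-k-1$. Now apply \eqref{dt} to $S$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

\emph{Step 1. Pointwise bounds.}

Let $U=(b-1,p_1,\dots,p_N)$ and $\mu=|U|+|\nabla U|$. The quantities $\|U\|_2$, $\|\lambda\|_\infty$ and $\int b\lambda^2$ are conserved. Together with \eqref{hyp}, this gives
\begin{equation}\label{rho}
|\rho|\lesssim b,\qquad \|\rho\|_r\lesssim1+\|U\|_r\quad(2\le r\le\infty),\qquad \|U\|_2+\|\rho\|_2\lesssim1 .
\end{equation}
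Since $\lambda p^\perp=(\curl p)\,v^\perp$, the system \eqref{sys} can be written as
\[
DU=\sum_jM_jX_jU+M_0U .
\]
The matrices $M_j$ are polynomials in $\bv$ whose coefficients are smooth on $\Sigma$, and constant on the plane. Using also $v_j=p_j/b$, we find
\begin{equation}\label{pt1}
|DU|+|\partial_tU|+b\bigl(|\bv|+|\nabla\bv|+|a|\bigr)\lesssim\mu,\qquad |a\rho|\lesssim\mu .
\end{equation}
In particular $|DM_j|\lesssim1+\mu$, so $|D^2U|\lesssim\sum_j|DX_jU|+\mu+\mu^2$. The identity $b\,Da_j=D^2p_j-v_jD^2b-2a_jDb$ then yields
\begin{equation}\label{pt2}
|a|^2|\rho|+|(Da)\rho|\lesssim\sum_j|DX_jU|+\mu+\mu^2 .
\end{equation}

\emph{Step 2. Coulomb and radiation fields.}

Set $u=b-1+i\Lambda^{-1}\dv p$. By \eqref{sys},
\[
Lu=-i\Lambda^{-1}\dv(\rho v^\perp)+R=O_0[\rho]+R,\qquad R:=-i\Lambda^{-1}(b-1).
\]
Apply Lemma~\ref{lem:nf} with $f=1$. Then apply it to the resulting error terms, with $f=1$ and $f=a_j$. This produces functions $u_1,u_2$ with
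\begin{align}
u&=u_1+O_1[\rho], & Lu_1&=O_1[\rho,\,a\rho]+R,\label{u1}\\
u_1&=u_2+O_2[\rho,\,a\rho], & Lu_2&=O_2[\rho,\,a\rho,\,(a\otimes a)\rho,\,(Da)\rho]+R.\label{u2}
\end{align}

To recover $U$, let $\mathcal H=-\nabla\dv-\nabla^\perp\curl$ be the Hodge Laplacian. We have $b-1=\operatorname{Re}u$ and, since $\curl p=\rho$,
\[
p=(1+\mathcal H)^{-1}p-\nabla\Lambda^{-1}\operatorname{Im}u-\nabla^\perp\Lambda^{-2}\rho .
\]
Substituting \eqref{u1}, we obtain
\begin{equation}\label{split}
U=U^{\rm r}+U^{\rm c},\qquad U^{\rm r}=P_0(u_1,\bar u_1)+P_{-2}U,\qquad U^{\rm c}=O_1[\rho],
\end{equation}
where $P_k$ is a fixed matrix of operators of order $k$.

\emph{Step 3. One derivative of the field.}

By \eqref{bound}, \eqref{rho} and \eqref{split}, $\|U\|_{H^1}\lesssim1+\|u_1\|_{H^1}$. By \eqref{u1} and \eqref{pt1},
\[
\|Lu_1\|_{H^1}\lesssim1+\|a\rho\|_2\lesssim1+\|U\|_{H^1}\lesssim 1+\|u_1\|_{H^1}.
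\]
Duhamel's formula and Gronwall's inequality bound $\|u_1\|_{H^1}$. With the embedding $H^1\subset L^4$, we conclude that
\begin{equation}\label{H1}
\|u_1\|_{H^1}+\|Lu_1\|_{H^1}+\|U\|_{H^1}+\|\partial_tU\|_2+\|a\rho\|_2+\|\rho\|_4+\|R\|_{H^2}\lesssim1 .
\end{equation}

\emph{Step 4. Two derivatives of the radiation field.}

Let $\mathcal N(t)=1+\|u_2\|_{H^2}$. By \eqref{u2} and \eqref{H1}, $\|u_1\|_{H^2}\lesssim\mathcal N$. Since $\partial_tu_1=i\Lambda u_1+Lu_1$, it follows that
\begin{equation}\label{rad}
\|U^{\rm r}\|_{H^1}\lesssim1,\qquad \|U^{\rm r}\|_{H^2}+\|\partial_tU^{\rm r}\|_{H^1}\lesssim\mathcal N .
\end{equation}
Also $\|U^{\rm c}\|_{W^{1,4}}\lesssim\|\rho\|_4\lesssim1$. The two-dimensional inequality $\|f\|_4^2\lesssim\|f\|_2\|f\|_{H^1}$, applied to $U^{\rm r}$ and its gradient, gives
\begin{equation}\label{L4}
\|\bv\|_{W^{1,4}}^2\lesssim\|\mu\|_4^2\lesssim\mathcal N .
\end{equation}

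We next estimate $DX_jU$. From \eqref{rad}, $\|DX_jU^{\rm r}\|_2\lesssim\mathcal N$. Each component of $X_jU^{\rm c}$ has the form $A[\rho]$ with $A$ of order zero. By \eqref{dt} and \eqref{series},
\[
D\,A[\rho]=\sum_l(\partial_{w_l}A)[a_l\rho]+(X_wA-AZ_w)[\rho]
+\sum_{l,n}[v_l,X_lA_n]\bigl(e^{in\cdot\bv}\rho\bigr).
\]
The family $X_wA-AZ_w$ has order zero, because $Z_w-X_w$ is multiplication by a smooth function. The first two terms are therefore bounded in $L^2$ by \eqref{bound} and \eqref{H1}. By Lemma~\ref{lem:comm} and the rapid decay of $A_n$, the last term has norm
\[
\lesssim\|\bv\|_{W^{1,4}}\|\rho\|_4\lesssim\mathcal N^{1/2}.
\]
Thus $\|DX_jU\|_2\lesssim\mathcal N$.

By this bound and \eqref{L4}, the right side of \eqref{pt2} has $L^2$ norm $\lesssim\mathcal N$. Equation \eqref{u2} now gives the linear estimate $\|Lu_2\|_{H^2}\lesssim\mathcal N$. By Gronwall's inequality,
\begin{equation}\label{H2}
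\|u_2\|_{H^2}+\|Lu_2\|_{H^2}+\|U\|_{W^{1,4}}+\|a\rho\|_4\lesssim1 .
\end{equation}
In particular, $U$ and $\bv$ are bounded in $C^{1/2}$, and $\rho$ is bounded.

\emph{Step 5. The Lipschitz bound.}

By \eqref{str}, \eqref{H2} and Duhamel's formula, $u_2\in L^6([0,T_*);W^{3/2,6})$. By \eqref{u2} and \eqref{H2}, both $u_1-u_2$ and $P_{-2}U$ are bounded in $W^{2,4}$. The spaces $W^{3/2,6}$ and $W^{2,4}$ are preserved by $P_0$ and embed in the bounded Lipschitz functions. Hence
\[
\int_0^{T_*}\|\nabla U^{\rm r}\|_\infty\,dt<\infty .
\]

Put $\ell(t)=\log(2+\|\nabla\lambda\|_\infty)$. We have
\[
\|e^{in\cdot\bv}\rho\|_\infty\lesssim1,\qquad
\|e^{in\cdot\bv}\rho\|_{C^{1/2}}\lesssim(1+|n|)(1+\|\nabla\lambda\|_\infty).
\]
Thus \eqref{log} and \eqref{series} give $\|\nabla U^{\rm c}\|_\infty\lesssim\ell$. On the other hand, differentiating \eqref{transport} gives
\[
\|\nabla\lambda(t)\|_\infty\le\|\nabla\lambda_0\|_\infty\exp\int_0^t\|\nabla v\|_\infty\,ds,
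\]
and $\|\nabla v\|_\infty\lesssim1+\|\nabla U\|_\infty$. Combining these estimates,
\[
\ell(t)\lesssim1+\int_0^t\ell(s)\,ds .
\]
So $\ell$ is bounded, and all three conditions in \eqref{standard} hold with $T=T_*$.

The solution therefore extends smoothly past $T_*$. Since $\Delta\ge\delta$ at time $T_*$, it also remains magnetically dominated for a further interval. This contradicts the maximality of $T_*$. \qed

\section{Finite-energy and type-changing configurations}

A nonzero translation-invariant field has infinite energy, so we now choose a different $\xi$. On the Einstein cylinder $\R\times S^3$, with time coordinate $\tau$, let $\xi$ be the unit Killing field along the Hopf fibers. Then $\Sigma$ is the round sphere of radius $1/2$ and $\beta=\pm2\vol_\gamma$. We use coordinates $x\in[-1,1]$ and $\varphi\in\R/2\pi\mathbb Z$, in which
\[
\gamma=\frac14\Bigl(\frac{dx^2}{1-x^2}+(1-x^2)\,d\varphi^2\Bigr),\qquad \vol_\gamma=\frac14\,dx\wedge d\varphi .
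\]
Minkowski spacetime, with time $t$ and radius $r$, embeds conformally in the cylinder by
\[
\tau\pm\vartheta=2\arctan(t\pm r),
\]
where $\vartheta$ is the distance from a pole of $S^3$. The image is $\{|\tau|+\vartheta<\pi\}$.

This embedding is a known source of finite-energy vacuum fields \cite{LZ}. Ferreira \cite{Ferreira} used three commuting conformal symmetries to find a family of finite-energy Hopf solitons, labeled by three integers and a scale. The equations of that model are the force-free equations in Euler potentials. The families below contain free functions.

\begin{proposition}\label{prop:energy}
Every smooth solution of \eqref{sys} on $[-\pi,\pi]\times\Sigma$ defines a smooth force-free field on all of Minkowski spacetime. It satisfies $|E|+|B|=O(r^{-4})$, locally uniformly in $t$, and so has finite total energy. Its current is nonzero wherever $b\ne0$.
\end{proposition}

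\begin{proof}
Theorem~\ref{thm:red} and conformal invariance give the field. The component of the current along $\xi$ is a nonzero multiple of $\kappa=\mp2b$.

The cylinder metric is $\Omega^2$ times the Minkowski metric, where
\[
\Omega^2=\frac{4}{(1+(t+r)^2)(1+(t-r)^2)} .
\]
The observers along $\partial_t$ and $\partial_\tau$ differ by a boost whose squared Doppler factor is $(1+(t+r)^2)/(1+(t-r)^2)$. For bounded $t$ this ratio is bounded above and away from zero. Since $F$ is bounded on $[-\pi,\pi]\times S^3$, its Minkowski components are $O(\Omega^2)$.
\end{proof}

Proposition~\ref{prop:energy} applies to all the linear solutions of Remark~\ref{rem:linear}. By Theorem~\ref{thm:main} and time reversal, it also applies to arbitrary smooth data with $b_0>|p_0|$, unless uniform magnetic dominance is lost on the cylinder within $|\tau|\le\pi$.

\subsection{A semilinear wave sector of finite total energy}

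\begin{theorem}\label{thm:hopf}
Let $h:\R\to\R$ be smooth. Let $\Psi_0,\Psi_1\in C^\infty([-1,1])$ satisfy $\Psi_1(\pm1)=h(\Psi_0(\pm1))=0$. Then
\begin{equation}\label{wave}
\Psi_{\tau\tau}-4(1-x^2)\Psi_{xx}+h(\Psi)h'(\Psi)=0,\qquad (\Psi,\Psi_\tau)|_{\tau=0}=(\Psi_0,\Psi_1),
\end{equation}
has a solution for all $\tau\in\R$ such that
\begin{equation}\label{hopfF}
F=d\Psi\wedge d\varphi+\frac{h(\Psi)}{1-x^2}\,d\tau\wedge dx
\end{equation}
is smooth on $\R\times\Sigma$. It defines a smooth force-free field of finite total energy on all of Minkowski spacetime.
\end{theorem}

\begin{proof}
The form \eqref{hopfF} corresponds to
\begin{equation}\label{hopfbp}
b=4\Psi_x,\qquad p^\flat=-\frac{\Psi_\tau}{1-x^2}\,dx+h(\Psi)\,d\varphi .
\end{equation}
The forms $dx$ and $(1-x^2)\,d\varphi$ are smooth on $\Sigma$, so the endpoint conditions make these data smooth at $\tau=0$. Solve the semilinear symmetric hyperbolic system
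\[
b_\tau+\dv p=0,\qquad p_\tau+\nabla b=-h'(\Psi)\,p^\perp,\qquad \Psi_\tau=-\tfrac14\,dx(p)
\]
on $\Sigma$. By uniqueness, the solution is invariant under rotations in $\varphi$. The equations then show that $4\Psi_x-b$ and $\gamma(p,\partial_\varphi)-h(\Psi)$ are independent of $\tau$, so \eqref{hopfbp} persists. It follows that $\curl p=h'(\Psi)b$. Thus \eqref{sys} holds with $\lambda=h'(\Psi)$, and the $dx$ component of its second equation is \eqref{wave}.

It remains to prove global existence. The norm $\|(b,p)\|_2$ is conserved. At the poles $dx=0$, so $\Psi$ is constant in time there. Since $d\Psi=\frac14b\,dx$ on each slice, $\Psi$ is uniformly bounded and $|\nabla\Psi|\le|b|$. Consequently
\[
\|h'(\Psi)p^\perp\|_{H^1}\le C\bigl(\|p\|_{H^1}+\|(b,p)\|_4^2\bigr)\le C'\|(b,p)\|_{H^1}.
\]
So $(b,p)$ is bounded in $H^1$ on bounded time intervals, and $\Psi$ is bounded in $H^2$. Because $H^2$ is an algebra, the $H^2$ energy estimate for $(b,p)$ is then linear as well. Hence $(b,p,\Psi)$ stays bounded on bounded intervals, which for a semilinear system implies global smoothness. Proposition~\ref{prop:energy} completes the proof.
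\end{proof}

\subsection{A type-changing solution with finite total energy}

The localized example of \cite{SS} changes type at a chosen point, but it is not magnetically dominated on the whole initial slice. Indeed, a decaying $\Psi(0,\cdot)$ has a critical point, and $B$ vanishes there. The following fields start inside the hyperbolic regime everywhere.

On $\Sigma$ we have $\dv\nabla x=-8x$ and $|\nabla x|^2=4(1-x^2)$. In Remark~\ref{rem:linear} take $\phi=\tau-\alpha x\cos(\sqrt8\,\tau)/\sqrt8$. This gives
\begin{equation}\label{example}
b=1+\alpha x\sin(\sqrt8\,\tau),\qquad p=\frac{\alpha}{\sqrt8}\cos(\sqrt8\,\tau)\,\nabla x,\qquad\lambda=0 .
\end{equation}
The case $\alpha=0$ is the basic soliton of \cite{Ferreira}.

\begin{proposition}\label{prop:type}
Consider the smooth, finite-energy, non-vacuum field on Minkowski spacetime defined by \eqref{example}.
\begin{enumerate}
\item If $0\le\alpha<1$, it is magnetically dominated at every event.
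\item If $1<\alpha<\sqrt2$, put $\tau_*=8^{-1/2}\arcsin\sqrt{2\alpha^{-2}-1}$. The field is magnetically dominated on all of $\R^3$ for $|t|<\tan(\tau_*/2)$, and it is electrically dominated on a nonempty open subset of $\{t>0\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
We have $|p|=\alpha\sqrt{(1-x^2)/2}\,|\cos(\sqrt8\,\tau)|$. By the Cauchy--Schwarz inequality, with equality at a suitable $x$,
\[
\min_\Sigma\,(b-|p|)=1-\alpha\sqrt{\frac{1+\sin^2(\sqrt8\,\tau)}{2}} .
\]
This is always positive if $\alpha<1$. The sign of $\Delta$ is conformally invariant, so the first claim follows.

If $1<\alpha<\sqrt2$, the minimum is positive for $|\tau|<\tau_*$. The embedding satisfies $|\tau|\le2\arctan|t|$, which gives magnetic dominance on the stated interval.

For $|\tau|\le\tau_*$ we have $b\ge1-\sqrt{2-\alpha^2}>0$. Choose $\tau_1<\pi/2$ slightly larger than $\tau_*$. Then $b>0$ for $|\tau|\le\tau_1$, and $b<|p|$ at some point of $\{\tau_1\}\times\Sigma$. The fiber over that point is a great circle, so it contains a point with $\vartheta\le\pi/2$. This event lies in the image of $\{t>0\}$, and $\Delta<0$ near it.
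\end{proof}

\begin{remark}
Both alternatives of Theorem~\ref{thm:main} therefore occur, and both behaviors in Proposition~\ref{prop:type} are stable within the sector. Indeed, the evolution system is symmetric hyperbolic for $b>0$, whatever the sign of $\Delta$. Continuous dependence on $|\tau|\le\pi$ shows that smooth data $H^4$-close to those of case~1 give global magnetically dominated fields in Minkowski spacetime. Continuous dependence on $|\tau|\le\tau_1$ shows that smooth data $H^4$-close to those of case~2 change type while still smooth.
\end{remark}

\section{Foliations}

We return to the general setting of Theorem~\ref{thm:red}, with $\Delta=-q(K,K)$. Where $K\ne0$, the kernel of $F$ is spanned by $K$ and $\xi$. The field sheets are thus the preimages of the integral curves of $K$. Minimality refers to $\hat g$, which is the Minkowski metric when $\xi=\partial_z$.

\begin{theorem}\label{thm:min}
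Let $K$ solve \eqref{red} on a connected open set where $\Delta>0$.
\begin{enumerate}
\item The field sheets are minimal if and only if $d\Delta\wedge K^\flat=0$.
\item If $\lambda\ne0$ on a dense subset, they are minimal if and only if $\Delta$ is constant.
\item If moreover $F$ has the form \eqref{planar}, they are minimal if and only if $\Psi=f(x-ct)$ for some $|c|<1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Here $\nabla$ is the spacetime connection. The equation $i_KdK^\flat=0$ says that $\nabla_KK=-\frac12\grad\Delta$ on $Q$. The same holds for the lift of $K$, since $\pi$ is a semi-Riemannian submersion. Also $\nabla_\xi\xi=0$, since $\xi$ is a unit Killing field. In the orthonormal frame $K/\sqrt\Delta,\ \xi$, the mean curvature vector is
\[
\vec H=\frac12\Bigl(-\frac{\nabla_KK}{\Delta}+\nabla_\xi\xi\Bigr)^{\rm nor}=\frac{(\grad\Delta)^{\rm nor}}{4\Delta}.
\]
As $\xi(\Delta)=0$, this proves the first statement.

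If $d\Delta=\nu K^\flat$, then \eqref{beltrami} gives
\[
0=K^\flat\wedge d(\nu K^\flat)=\nu\,K^\flat\wedge dK^\flat=-\nu\lambda\Delta\,\vol_q .
\]
So $\nu=0$ on a dense set, and hence everywhere. This proves the second statement.

In the third statement, sufficiency is the theorem of \cite[Section~4.2]{SS}. For necessity, we know that $\Delta=\Psi_x^2-\Psi_t^2-h(\Psi)^2$ is a positive constant. Define
\[
s=\int_0^\Psi\frac{d\psi}{\sqrt{\Delta+h(\psi)^2}} .
\]
Then $s_x^2-s_t^2=1$, and $\Psi_{xx}-\Psi_{tt}=hh'$ gives $s_{xx}=s_{tt}$. Locally, therefore, $s=s_+(x+t)+s_-(x-t)$ with $4s_+'s_-'=1$. Both derivatives must be constant. So $s$ is affine with spacelike gradient, and $\Psi$ is a function of $s$.
\end{proof}

\section{Discussion}

\subsection{A stiff fluid interpretation}

Where $\Delta>0$, the tensor $K\otimes K+\frac12\Delta\,q^{-1}$ is the stress tensor of a perfect fluid on $Q$ whose pressure and energy density both equal $\Delta/2$. Its divergence is $(\dv K)K+(i_KdK^\flat)^\sharp$. The first term is parallel to $K$ and the second is orthogonal to it. Thus \eqref{red} is the relativistic Euler system for a stiff fluid, in its classical vorticity form, and $\lambda$ is the potential vorticity.

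In this language, Theorem~\ref{thm:main} says that a smooth two-dimensional stiff fluid can break down only by approaching vacuum or the speed of light. Majda conjectured that solutions of totally linearly degenerate systems typically stay smooth unless the solution itself blows up or leaves the state space \cite[p.~89]{Majda}. The theorem establishes this behavior for the present system, with arbitrary vorticity. By contrast, two-dimensional fluids with genuinely nonlinear sound waves form shocks \cite{LS}. In three dimensions, a recent preprint gives a counterexample to the conjecture for the Chaplygin gas, through blow-up of the vorticity \cite{Counter}.

\subsection{Limitations}

Theorem~\ref{thm:red} applies locally to any spacelike conformal Killing vector, including the axial vector of Schwarzschild or exterior Kerr away from the axis. Theorem~\ref{thm:main} is proved only for the product quotients of Section~3. It does not assert that a general solution is smooth at the instant when dominance is lost, nor that small data on the plane keep dominance forever.

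Finally, the condition $i_\xi F=0$ excludes Alfv\'en waves traveling along the field lines. Our argument relies on the conservation of $\|\lambda\|_\infty$, and it does not decide whether the same continuation criterion holds for FFE without symmetry.

\section*{Data Availability}

No data or numerical computations were used in this work.

\begin{thebibliography}{99}

\bibitem{Adhikari} R.~Adhikari, Force-free electromagnetic configurations in arbitrary geometries, \emph{Phys. Rev. D} 112 (2025), 104063.

\bibitem{BKM} J.~T. Beale, T.~Kato and A.~Majda, Remarks on the breakdown of smooth solutions for the 3-D Euler equations, \emph{Comm. Math. Phys.} 94 (1984), 61--66.

\bibitem{BGP} F.~Bouchut, F.~Golse and C.~Pallard, Nonresonant smoothing for coupled wave + transport equations and the Vlasov--Maxwell system, \emph{Rev. Mat. Iberoamericana} 20 (2004), 865--892.

\bibitem{Calderon} A.~P. Calder\'on, Commutators of singular integral operators, \emph{Proc. Natl. Acad. Sci. USA} 53 (1965), 1092--1099.

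\bibitem{CR} F.~Carrasco and O.~Reula, Covariant hyperbolization of force-free electrodynamics, \emph{Phys. Rev. D} 93 (2016), 085013.

\bibitem{CM} R.~R. Coifman and Y.~Meyer, \emph{Au del\`a des op\'erateurs pseudo-diff\'erentiels}, Ast\'erisque 57, 1978.

\bibitem{Counter} \emph{A counterexample to 3D Majda conjecture}, preprint, arXiv:2612.36492.

\bibitem{Ferreira} L.~A. Ferreira, Exact time dependent Hopf solitons in $3+1$ dimensions, arXiv:hep-th/0601235.

\bibitem{GS} R.~T. Glassey and W.~A. Strauss, Singularity formation in a collisionless plasma could occur only at high velocities, \emph{Arch. Rational Mech. Anal.} 92 (1986), 59--90.

\bibitem{GJ} S.~E. Gralla and T.~Jacobson, Spacetime approach to force-free magnetospheres, \emph{Mon. Not. R. Astron. Soc.} 445 (2014), 2500--2534.

\bibitem{JR} T.~Jacobson and M.~J. Rodriguez, Blandford--Znajek process in vacuo and its holographic dual, arXiv:1709.10090.

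\bibitem{Komissarov} S.~S. Komissarov, Time-dependent, force-free, degenerate electrodynamics, \emph{Mon. Not. R. Astron. Soc.} 336 (2002), 759--766.

\bibitem{LZ} O.~Lechtenfeld and G.~Zhilin, A new construction of rational electromagnetic knots, arXiv:1711.11144.

\bibitem{LS} J.~Luk and J.~Speck, Shock formation in solutions to the 2D compressible Euler equations in the presence of non-zero vorticity, \emph{Invent. Math.} 214 (2018), 1--169.

\bibitem{Majda} A.~Majda, \emph{Compressible Fluid Flow and Systems of Conservation Laws in Several Space Variables}, Springer, 1984.

\bibitem{Mizuno} M.~Mizuno, Continuation of force-free electrodynamics upon the loss of magnetic dominance, arXiv:2606.28317.

\bibitem{MSS} G.~Mockenhaupt, A.~Seeger and C.~D. Sogge, Local smoothing of Fourier integral operators and Carleson--Sj\"olin estimates, \emph{J. Amer. Math. Soc.} 6 (1993), 65--130.

\bibitem{PM} H.~P. Pfeiffer and A.~I. MacFadyen, Hyperbolicity of force-free electrodynamics, arXiv:1307.7782.

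\bibitem{SS} Y.~E. Sanchez Sanchez, A semilinear wave sector in force-free electrodynamics, arXiv:2604.15630.

\bibitem{Shatah} J.~Shatah, Normal forms and quadratic nonlinear Klein--Gordon equations, \emph{Comm. Pure Appl. Math.} 38 (1985), 685--696.

\bibitem{Shen} Y.~Shen, General Grad--Shafranov equation, arXiv:2605.08597.

\bibitem{Strichartz} R.~S. Strichartz, Restrictions of Fourier transforms to quadratic surfaces and decay of solutions of wave equations, \emph{Duke Math. J.} 44 (1977), 705--714.

\bibitem{Taylor} M.~E. Taylor, \emph{Partial Differential Equations III: Nonlinear Equations}, 2nd ed., Springer, 2011.

\bibitem{Uchida} T.~Uchida, Theory of force-free electromagnetic fields, I and II, \emph{Phys. Rev. E} 56 (1997), 2181--2197 and 2198--2212.

\bibitem{Zhang} H.~Zhang, Low regularity well-posedness of Cauchy problem for two-dimensional relativistic Euler equation, arXiv:2512.16090.

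\end{thebibliography}

\end{document}
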